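\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\what}{\widehat}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Exact and Adaptive Bayesian Minimax Rates for Precision Matrices with a Bandable Cholesky Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Gaussian precision matrices whose Cholesky factor has row tails bounded by a nonincreasing function $\gamma$. For every sample size, dimension and $\gamma$, we determine the frequentist and P-loss minimax risks under the spectral norm and the matrix $\ell_\infty$ norm, up to constants that depend only on the eigenvalue bound. For $\gamma(k)\asymp k^{-\alpha}$ with $\alpha>1$ and $n\le p\le e^{n/2}$, the $\ell_\infty$ rate is $n^{-(\alpha-1)/(2\alpha)}+(\log p/n)^{(\alpha-1)/(2\alpha-1)}$, strictly between the bounds of Lee and Lee (2017). Whenever consistent estimation is possible, their $k$-banded Cholesky prior attains both rates with one bandwidth. We also show that a single proper prior, which depends neither on $\gamma$ nor on the data, attains both rates for all $\gamma$ at once, with no logarithmic loss.
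\end{abstract}

\section{Introduction}

When the number of variables $p$ exceeds the sample size $n$, a precision matrix can be estimated only under structural assumptions. For ordered variables, a natural assumption is that the regression of each variable on its predecessors gives little weight to distant ones. Equivalently, the Cholesky factor of the precision matrix is bandable.

Bickel and Levina (2008) introduced this class and analyzed the estimator that bands the Cholesky factor. For bandable covariance matrices, the minimax rates were found by Cai, Zhang and Zhou (2010) under the spectral norm and by Cai and Zhou (2012) under the matrix $\ell_1$ norm. Xiao and Bunea (2014) showed that simple banding attains the former. Hu and Negahban (2017) obtained the spectral rate when the precision matrix itself is bandable. The frequentist result closest to ours is due to Liu and Ren (2020). For Cholesky factors with row tails of order $k^{-\alpha}$, $\alpha>1/2$, they proved that the spectral minimax rate is $n^{-(2\alpha-1)/(4\alpha)}+(\log p/n)^{1/2}$. They attained it with a local cropping estimator, made adaptive by Lepski's method, and they also found the Frobenius rate.

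On the Bayesian side, Banerjee and Ghosal (2014) gave posterior convergence rates for banded $G$-Wishart priors. Lee and Lee (2017) proposed the $k$-banded Cholesky ($k$-BC) prior. For summable $\gamma$, and under restrictions on $k$, they bounded its P-risk under the spectral and $\ell_\infty$ norms by
\begin{equation}\label{old}
k^{3/4}\Big[\Big(\frac{k+\log(n\vee p)}{n}\Big)^{1/2}+\gamma(k)\Big]
\quad\text{and}\quad
k\Big[\Big(\frac{k+\log(n\vee p)}{n}\Big)^{1/2}+\gamma(k)\Big],
\end{equation}
respectively. These bounds match their lower bounds only for exactly banded matrices of fixed bandwidth. Later work treats sparse Cholesky factors (Lee, Lee and Lin, 2019), bandwidth selection (Lee and Lin, 2020) and post-processed posteriors for banded covariances (Lee, Lee and Lee, 2023). As far as we know, three questions have remained open: the $\ell_\infty$ minimax rate, whether a posterior attains the minimax rate in either norm, and whether it can do so without knowledge of $\gamma$.

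This paper answers all three. First, we find the minimax rates under both norms for all $n$, $p$ and $\gamma$. They contain the spectral rate of Liu and Ren (2020) as a special case. Second, we sharpen \eqref{old} and show that the $k$-BC prior is minimax under both norms, as is the estimator of Bickel and Levina (2008). Third, we give one prior that is minimax under both norms for every $\gamma$. It is explicit except for a base measure, which is needed only to remove an additive term $\log p/\sqrt n$ from the $\ell_\infty$ rate.

Section \ref{prelim} fixes the setting. Section \ref{main} gives the minimax rates and the results for the $k$-BC prior, and Section \ref{adapt} presents the adaptive prior. Section \ref{disc} is a discussion, and Section \ref{proofs} contains the proofs.

\section{Preliminaries}\label{prelim}

\subsection{Norms and Notations}
We write $a\vee b$ and $a\wedge b$ for the maximum and the minimum. For a matrix $H$, $\|H\|$ is the spectral norm, while $\|H\|_\infty$ and $\|H\|_1$ are the largest absolute row sum and column sum. Put $\langle H,H'\rangle=\tr(H^TH')$, and let $H_W$ be the principal submatrix on an index set $W$. The matrix $B_k(H)$ keeps the entries with $|i-j|\le k$ and sets the others to zero. We call $H$ $k$-banded if $H=B_k(H)$. Every row of $H$ has Euclidean norm at most $\|H\|$, so
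\begin{equation}\label{band}
\|B_k(H)\|_\infty\le \sqrt{2k+1}\,\|H\|.
\end{equation}

Throughout, $n\ge1$, $p\ge2$ and $\epsilon_0\in(0,1)$. Unless stated otherwise, the positive constants $C$ and $c$, and those implied by $\lesssim$ and $\asymp$, depend only on $\epsilon_0$. In particular, they do not depend on $n$, $p$ or $\gamma$.

\subsection{The Model and the Prior}
The rows of the $n\times p$ data matrix $\bfX_n$ are independent $N_p(0,\Sigma_0)$ vectors, and $\Omega_0=\Sigma_0^{-1}$. Every positive definite $\Omega$ has a unique modified Cholesky decomposition
\[
\Omega=(I_p-A)^TD^{-1}(I_p-A),
\]
where $A=(a_{jl})$ is strictly lower triangular and $D=\mathrm{diag}(d_j)$. The factors of $\Omega_0$ are denoted by $A_0$ and $D_0=\mathrm{diag}(d_{0j})$.

Let $S_j=\{l: (j-k)\vee1\le l<j\}$. The $k$-BC prior of Lee and Lee (2017) sets $a_{jl}=0$ for $l\notin S_j$ and takes, independently,
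\begin{equation}\label{kBC}
\pi(a_{jl})\propto 1\quad (l\in S_j),\qquad \pi(d_j)\propto d_j^{\nu_0/2-1}I(0<d_j<M).
\end{equation}
Let $\bx_j$ be the $j$th column of $\bfX_n$, $Z_j=(\bx_l)_{l\in S_j}$ and $G_j=Z_j^TZ_j$. Let $\what a_j$ and $n\what d_j$ be the least squares coefficients and the residual sum of squares of $\bx_j$ on $Z_j$. A posterior draw of $d_j$ and $a_j=(a_{jl})_{l\in S_j}$ has the form
\begin{equation}\label{post}
d_j=n\what d_j/U_j,\qquad a_j=\what a_j+d_j^{1/2}G_j^{-1/2}z_j .
\end{equation}
Given the data, all $U_j$ and $z_j$ are independent, $z_j$ is standard normal, and $U_j$ is $\chi^2_{n_j}$ conditioned on $U_j>n\what d_j/M$, where $n_j=n-|S_j|-\nu_0$. (The posterior displayed by Lee and Lee has $4-\nu_0$ in place of $\nu_0$. We allow both signs of $\nu_0$, so the convention does not matter.)

\subsection{Parameter Class}
For a nonincreasing $\gamma:\{1,2,\ldots\}\to[0,\infty)$, let $\cU(\epsilon_0,\gamma)$ be the set of $\Omega$ with eigenvalues in $[\epsilon_0,\epsilon_0^{-1}]$ such that
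\[
\|A-B_k(A)\|_\infty\le\gamma(k)\qquad\text{for all }k\ge1 .
\]
The constraint is empty for $k\ge p-1$, so we set $\gamma(k)=0$ there. Define
\[
v(k)=1\wedge\Big(\frac{k+\log p}{n}\Big)^{1/2},\qquad
b_2(k)=\Big(\sum_{m\ge1}\gamma(m\vee k)^2\Big)^{1/2},\qquad
b_1(k)=\sum_{m\ge1}\gamma(m\vee k).
\]
Since $b_2(k)^2\le\gamma(k)b_1(k)$ and $k\gamma(k)\le b_1(k)$, we have $\sqrt k\,b_2(k)\le b_1(k)$. The functions $b_2$ and $b_1$ control the error caused by banding.

\begin{proposition}\label{approx}
Let $\Omega_0\in\cU(\epsilon_0,\gamma)$ and $b_2(k)\le1$. Then the $k$-banded matrix
\[
\Omega_0^{(k)}=(I_p-B_k(A_0))^TD_0^{-1}(I_p-B_k(A_0))
\]
satisfies $\|\Omega_0-\Omega_0^{(k)}\|\le C_1b_2(k)$ and $\|\Omega_0-\Omega_0^{(k)}\|_\infty\le C_1b_1(k)$, where $C_1$ depends only on $\epsilon_0$.
\end{proposition}

The rates in this paper are
\begin{equation}\label{rates}
r_2=v(k_*),\qquad r_\infty=\sqrt{k_*}\,v(k_*)+b_1(k_*),\qquad\text{where}\quad k_*=\min\{k\ge1:b_2(k)\le v(k)\}.
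\end{equation}
Note that $k_*\le p-1$ and $n^{-1/2}\le r_2\le r_\infty$.

\subsection{Bayesian Minimax Rate}
Following Lee and Lee (2018), we assess a prior $\pi$ by its maximal P-risks
\begin{align*}
\cR_2(\pi,\gamma)&=\sup_{\Omega_0\in\cU(\epsilon_0,\gamma)}\E_{\Omega_0}\E^\pi\big(\|\Omega-\Omega_0\|\mid\bfX_n\big),\\
\cR_\infty(\pi,\gamma)&=\sup_{\Omega_0\in\cU(\epsilon_0,\gamma)}\E_{\Omega_0}\E^\pi\big(\|\Omega-\Omega_0\|_\infty\mid\bfX_n\big).
\end{align*}
Their infima over $\pi$ are the Bayesian minimax risks. By Jensen's inequality, a P-risk is at least the risk of the posterior mean. Hence frequentist lower bounds apply to P-risks. By Markov's inequality, any bound on a P-risk is also a posterior convergence rate.

\section{Main Results}\label{main}

\subsection{Minimax Lower Bounds and P-loss Convergence Rates}
We begin with the lower bounds, which need no assumption on $n$, $p$ or $\gamma$.

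\begin{theorem}\label{LB}
We have
\[
\inf_{\what\Omega}\sup_{\Omega_0\in\cU(\epsilon_0,\gamma)}\E_{\Omega_0}\|\what\Omega-\Omega_0\|\gtrsim r_2,\qquad
\inf_{\what\Omega}\sup_{\Omega_0\in\cU(\epsilon_0,\gamma)}\E_{\Omega_0}\|\what\Omega-\Omega_0\|_\infty\gtrsim r_\infty .
\]
\end{theorem}

The next theorem replaces \eqref{old}.

\begin{theorem}\label{UB}
Let $\pi_k$ be the $k$-BC prior \eqref{kBC} with $9\epsilon_0^{-1}\le M\le\infty$ and $|\nu_0|\le\sqrt n$. There is $c_0\in(0,1)$, depending only on $\epsilon_0$, such that whenever $v(k)+b_2(k)\le c_0$,
\[
\cR_2(\pi_k,\gamma)\lesssim \Big(\frac{k+\log p}{n}\Big)^{1/2}+b_2(k),\qquad
\cR_\infty(\pi_k,\gamma)\lesssim \Big(\frac{k(k+\log p)}{n}\Big)^{1/2}+b_1(k).
\]
\end{theorem}

Compared with \eqref{old}, the stochastic terms are smaller by factors $k^{3/4}$ and $k^{1/2}$. Moreover, $\gamma$ need not be summable, and $k$ may be as large as a small multiple of $n$. The gain comes from treating the rows of the estimation error as martingale differences, instead of bounding them one at a time.

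\begin{corollary}\label{exact}
For all $n$, $p$ and $\gamma$, the frequentist and the Bayesian minimax risks over $\cU(\epsilon_0,\gamma)$ are of order $r_2$ under the spectral norm and of order $r_\infty$ under the matrix $\ell_\infty$ norm. If $r_2\le c_0/2$, the $k$-BC prior with $k=k_*$ attains both.
\end{corollary}

The spectral rate has the closed form
\begin{equation}\label{closed}
r_2^2\asymp 1\wedge\Big\{\frac{\log p}{n}+\sum_{m=1}^{p-2}\Big(\gamma(m)^2\wedge\frac1n\Big)\Big\}.
\end{equation}
Indeed, $b_2(k)\ge b_2(k_*-1)>r_2/\sqrt2$ for $k<k_*$, so $r_2\asymp\min_k\{v(k)+b_2(k)\}$. For every $k$, $v(k)^2+b_2(k)^2$ is at least the right side of \eqref{closed}. At the first $k$ with $\gamma(k)\le n^{-1/2}$, it is at most a constant times the expression in braces.

Evaluating \eqref{rates} for $n\le p\le e^{n/2}$ gives the following table, in which the constants may depend on the parameters of $\gamma$.

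\begin{center}
\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{lll}
\hline
$\gamma(k)$ & $r_2$ & $r_\infty$\\ \hline
$Ck^{-\alpha}$, $\alpha>1$ & $n^{-\frac{2\alpha-1}{4\alpha}}+(\frac{\log p}{n})^{1/2}$ & $n^{-\frac{\alpha-1}{2\alpha}}+(\frac{\log p}{n})^{\frac{\alpha-1}{2\alpha-1}}$\\
$Ck^{-\alpha}$, $\frac12<\alpha\le1$ & $n^{-\frac{2\alpha-1}{4\alpha}}+(\frac{\log p}{n})^{1/2}$ & $p^{1-\alpha}$ \ ($\log p$ if $\alpha=1$)\\
$Ck^{-\alpha}$, $0<\alpha\le\frac12$ & $1$ & $p^{1/2}$\\
$Ce^{-\beta k}$ & $(\frac{\log p}{n})^{1/2}$ & $(\frac{\log p}{n}\log\frac{n}{\log p})^{1/2}$\\ \hline
\end{tabular}
\end{center}

For polynomial decay with $\alpha>1/2$, the optimal bandwidth is $k_*\asymp n^{1/(2\alpha)}\wedge(n/\log p)^{1/(2\alpha-1)}$. For exponential decay it is $k_*\asymp\log(n/\log p)$. The class of all $k_0$-banded matrices corresponds to $\gamma(k)=\epsilon_0^{-1}\sqrt p\,I(k<k_0)$. If $k_0<p$ and $k_0+\log p\le n$, its rates are $((k_0+\log p)/n)^{1/2}$ and $(k_0(k_0+\log p)/n)^{1/2}$, uniformly in $k_0$.

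\begin{remark}
For $\alpha>1$, Lee and Lee (2017) placed the $\ell_\infty$ rate between
\[
n^{-\frac{\alpha}{2\alpha+2}}+\Big(\frac{\log p}{n}\Big)^{\frac{\alpha}{2\alpha+1}}
\quad\text{and}\quad
n^{-\frac{\alpha-1}{2\alpha+1}}+\Big(\frac{\log p}{n}\Big)^{\frac{\alpha-1}{2\alpha}} .
\]
All four exponents differ from the true ones. For exponential decay, their lower bound $(\log p\cdot\log n/n)^{1/2}$ is sharp when $n\le p\le\exp(n^{1-\delta})$ with $\delta>0$ fixed. The table shows that it cannot hold when $\log(n/\log p)=o(\log n)$.
\end{remark}

\subsection{The Frequentist Convergence Rates}
Let $\what A$ be the $k$-banded matrix with rows $\what a_j$, and put $\what\Omega_k=(I_p-\what A)^T\mathrm{diag}(\what d_j)^{-1}(I_p-\what A)$. This is the estimator of Bickel and Levina (2008).

\begin{corollary}\label{BL}
If $v(k)+b_2(k)\le c_0$, the maximal risks of $\what\Omega_k$ satisfy the bounds of Theorem \ref{UB}. In particular, if $r_2\le c_0/2$, then $\what\Omega_{k_*}$ is minimax rate optimal under both norms.
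\end{corollary}

\section{Adaptation to the Bandwidth}\label{adapt}

The bandwidth $k_*$ depends on $\gamma$. We now construct a prior that does not. It adds a random number of small, local, rank-one matrices to a base matrix.

Let $\kappa=72\epsilon_0^{-2}$. The integer $q\ge2$ and the constants $0<c_2<c_1\le1/2$ depend only on $\epsilon_0$ and are fixed in Section \ref{pfadapt}. Put
\[
h_l=q^{l-1}\lceil\log p\rceil,\qquad s_l=(h_l/n)^{1/2},\qquad w_l=e^{-\kappa h_l}.
\]
If $h_1>c_2n$, we take the prior $\pi_\mu$ below to be the point mass at $I_p$. Otherwise, let $J$ be the largest $l$ with $h_l\le c_1n$, and proceed as follows.

\emph{Windows.} For each level $l\le J$, cut $\{1,\ldots,p\}$ into consecutive blocks of length $h_l$, the last possibly shorter. A window of level $l$ is the union of two adjacent blocks, or the whole index set if there is only one block.

\emph{Atoms.} For each window $W$ of level $l$, fix a $1/4$-net of the unit sphere of $\R^W\subset\R^p$ with at most $9^{|W|}$ points. Each net point $u$ gives two atoms of level $l$, namely $\xi=\pm s_luu^T$. Atoms are labeled by their level, window, net point and sign. Draw independent counts $N=(N_\xi)$ with
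\[
\Pr(N_\xi=m)=(1-w_l)w_l^m,\qquad m=0,1,\ldots,
\]
where $l$ is the level of $\xi$. Let $Q$ be the law of $N$, and put $\zeta=\sum_\xi N_\xi\xi$.

\emph{Base.} Let $\Theta$ be the set of symmetric $\theta$ with eigenvalues in $[\epsilon_0,\epsilon_0^{-1}]$ for which some symmetric $h_1$-banded $\theta'$ satisfies
\begin{equation}\label{Theta}
\|\theta-\theta'\|\le2C_1s_1,\qquad\|\theta-\theta'\|_\infty\le C_1h_1/\sqrt n .
\end{equation}
This set is compact and contains $I_p$. For a probability measure $\mu$ on $\Theta$, draw $\theta\sim\mu$ independently of $N$. The prior $\pi_\mu$ is the law of $\Omega=\theta+\zeta$ conditioned on being positive definite.

\begin{theorem}\label{AD}
Let $n\ge1$ and $p\ge2$.
\begin{enumerate}
\item[(i)] For every $\mu$, and in particular for the point mass at $I_p$, we have for all $\gamma$
\[
\cR_2(\pi_\mu,\gamma)\lesssim r_2,\qquad \cR_\infty(\pi_\mu,\gamma)\lesssim r_\infty+\frac{\log p}{\sqrt n}.
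\]
\item[(ii)] There is a $\mu$, depending only on $n$, $p$ and $\epsilon_0$, such that for all $\gamma$
\[
\cR_2(\pi_\mu,\gamma)\asymp r_2,\qquad \cR_\infty(\pi_\mu,\gamma)\asymp r_\infty .
\]
\end{enumerate}
\end{theorem}

The explicit prior with $\theta=I_p$ is therefore always optimal under the spectral norm. It is optimal under the $\ell_\infty$ norm whenever $r_\infty\gtrsim\log p/\sqrt n$. This covers all rows of the table when $p$ is polynomial in $n$.

The proof compares the posterior mass of a configuration with its mass after one atom is added or removed. Additions force $\Omega^{-1}$ to be close to $\Sigma_0$ on every window. Removals, together with concavity of the log-likelihood, exclude atoms at levels that are too high.

Several ingredients have precedents. Comparing posterior masses through injective maps, in order to adapt in a loss not tied to the likelihood, is an idea of Hoffmann, Rousseau and Schmidt-Hieber (2015). Priors built from rank-one terms appear in Gao and Zhou (2015). Recovering a precision matrix from local inverses is the idea of Hu and Negahban (2017) and Liu and Ren (2020). Our exclusion step resembles the primal--dual witness argument of Wainwright (2009).

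\section{Discussion}\label{disc}

The minimax rates over $\cU(\epsilon_0,\gamma)$ are now known under both norms, and a posterior pays no price in rate for not knowing $\gamma$. For polynomial decay, consistency in high dimensions requires $\alpha>1/2$ under the spectral norm and $\alpha>1$ under the $\ell_\infty$ norm.

The adaptive result has limitations. The measure $\mu$ in Theorem \ref{AD}(ii) comes from a minimax inequality, and we have no formula for it. The prior uses the eigenvalue bound $\epsilon_0$. It also has exponentially many atoms per window, and we do not provide an efficient sampler. By contrast, the posterior \eqref{post} is easy to sample but requires a choice of $k$. We leave open whether a computationally simple prior can be exactly adaptive.

\section{Proofs}\label{proofs}

Write $L=\log p$. Unadorned $\Pp$ and $\E$ refer to the joint law of the data and a posterior draw. We use the following standard facts.
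\begin{enumerate}
\item[(F1)] The unit sphere of $\R^m$ has a $1/4$-net with at most $9^m$ points. The spectral norm of $H$ is at most twice the maximum of $|u^THu'|$ over such nets. For symmetric $H$, it is at most twice the maximum of $|u^THu|$ (Vershynin, 2018, Chapter 4).
\item[(F2)] The singular values of an $n\times m$ standard Gaussian matrix, $m\le n$, lie within $\sqrt m+\sqrt{2t}$ of $\sqrt n$ with probability at least $1-2e^{-t}$ (Davidson and Szarek, 2001).
\item[(F3)] For real $m>0$, $|\chi^2_m-m|\le2\sqrt{mt}+2t$ with probability at least $1-2e^{-t}$ (Boucheron, Lugosi and Massart, 2013, Section 2.4).
\end{enumerate}
Since $d_{0j}$ is a conditional variance, $\epsilon_0\le d_{0j}\le\epsilon_0^{-1}$. Consequently $\|I_p-A_0\|\le\epsilon_0^{-1}$.

\subsection{Proof of Proposition \ref{approx}}
Put $R=A_0-B_k(A_0)$ and $T=I_p-B_k(A_0)$. Lemma \ref{maximal} gives $\|R\|\lesssim b_2(k)\le1$, so $\|T\|\lesssim1$. We have
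\[
\Omega_0-\Omega_0^{(k)}=-R^TD_0^{-1}T-T^TD_0^{-1}R+R^TD_0^{-1}R,
\]
and the spectral bound follows.

For the second bound, note that $\|R\|_\infty\le\gamma(k)\le1$. An entry of $R$ at lag $m>k$ is at most $\gamma(m-1)$ in absolute value, so $\|R\|_1\le b_1(k)$. Hence the third term has $\ell_\infty$ norm $\lesssim b_1(k)$. By \eqref{band}, the second has $\ell_\infty$ norm $\lesssim\sqrt k\gamma(k)\le b_1(k)$.

A row of the first term is $-x^TD_0^{-1}T$, where $x$ is a column of $R$. Split $x$ into pieces $x^{(i)}$, $i\ge1$, carried by the lags in $(ik,(i+1)k]$. Then $\|x^{(i)}\|_2\le\sqrt k\gamma(ik)$, and $x^{(i)T}D_0^{-1}T$ has at most $2k$ nonzero entries. Thus the row has $\ell_1$ norm $\lesssim\sum_{i\ge1}k\gamma(ik)\le b_1(k)$. \qed

\subsection{Proof of the Minimax Lower Bounds: Theorem \ref{LB}}
We perturb a single column of the Cholesky factor, as Lee and Lee (2017) did following Cai and Zhou (2012); see also Liu and Ren (2020). The sharp bounds come from the choice of that column.

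\begin{lemma}\label{column}
Let $y\in[0,\infty)^{p-1}$ be nonincreasing, with $y_m\le\gamma(m-1)$ for $m\ge2$. Suppose that $\|y\|_2\le v(h)$ and $y_1\le v(h)/\sqrt h$ for some integer $h\ge1$. Then the minimax risk is $\gtrsim\|y\|_2$ under the spectral norm and $\gtrsim\|y\|_1$ under the $\ell_\infty$ norm.
\end{lemma}

\begin{proof}
We may assume $y\ne0$. Let $\tau=\frac14\wedge(1-\sqrt{\epsilon_0})$. For a vector $z$ with $0\le z_m\le\tau y_m$, let $A$ have entries $a_{j+m,j}=z_m$ in column $j$ and zeros elsewhere. Put $\Omega(j,z)=(I_p-A)^T(I_p-A)$. Each row of $A$ has at most one nonzero entry, and $\|A\|=\|z\|_2\le\tau$. Hence $\Omega(j,z)\in\cU(\epsilon_0,\gamma)$. Its only nonzero off-diagonal entries are $-z_m$, at $(j,j+m)$ and $(j+m,j)$. From the regression form of the model, the Kullback--Leibler divergence between the data laws under $\Omega(j,z)$ and $\Omega(j,z')$ is $n\|z-z'\|_2^2/2$.

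\emph{Case $L\le3h$.} Here $y_m^2\le4/n$. Take $j=1$, and let the $z_m$ be independent and uniform on $\{0,\tau y_m\}$. By Pinsker's inequality, changing one coordinate moves the data law by at most $\tau$ in total variation. So the estimate $\what z_m=-\what\Omega_{1,1+m}$ has average error $\E|\what z_m-z_m|\ge\tau y_m/4$. The claim follows from
\[
\|\what\Omega-\Omega(1,z)\|_\infty\ge\sum_m|\what z_m-z_m|,\qquad
\|\what\Omega-\Omega(1,z)\|\ge\|\what z-z\|_2\ge\sum_m\frac{y_m|\what z_m-z_m|}{\|y\|_2}.
\]

\emph{Case $L>3h$.} Here $\|y\|_2^2\le2L/n$ and $K=\lfloor p/2\rfloor\ge10$. Take $z=\tau(y_1,\ldots,y_K)$ and $j=1,\ldots,K$. By monotonicity, $\|z\|_i\ge\tau\|y\|_i/2$ for $i=1,2$. For $j<j'$, row $j$ of $\Omega(j,z)-\Omega(j',z)$ contains $-z$. Thus the $K$ matrices are separated by $\|z\|_2$ in the spectral norm and by $\|z\|_1$ in the $\ell_\infty$ norm. Each data law has divergence at most $\tau^2L\le2\tau^2\log K$ from the law under $I_p$. By Fano's inequality, every test errs with average probability at least $1-2\tau^2-\log2/\log K\ge1/2$. The claim follows.
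\end{proof}

\begin{proof}[Proof of Theorem \ref{LB}]
First take $h=k_*$ and $y_m=\gamma(m\vee k_*)$. Then $\|y\|_2=b_2(h)\le v(h)$ and $y_1\le b_2(h)/\sqrt h$. Lemma \ref{column} gives the $\ell_\infty$ lower bound $b_1(k_*)$.

If $k_*=1$, take next $h=1$ and $y=(v(1),0,\ldots,0)$. If $k_*\ge2$, take $h=k_*-1$, so that $b_2(h)>v(h)$, and put $y_m=\gamma(m\vee h)v(h)/b_2(h)$. In both cases the lemma applies, and
\[
\|y\|_2=v(h)\ge r_2/\sqrt2,\qquad \|y\|_1\ge\|y\|_2^2/y_1\ge\sqrt h\,v(h)\ge\sqrt{k_*}\,r_2/2 .\qedhere
\]
\end{proof}

\subsection{Proof of the P-loss Convergence Rates: Theorem \ref{UB} and Its Corollaries}

\begin{proof}[Proof of Theorem \ref{UB}]
It suffices to show that
\begin{equation}\label{goal}
\E\|\Omega-\Omega_0^{(k)}\|\lesssim v(k)+b_2(k).
\end{equation}
Indeed, $\Omega-\Omega_0^{(k)}$ is $k$-banded, so both claims then follow from Proposition \ref{approx}, \eqref{band} and $\sqrt k\,b_2(k)\le b_1(k)$.

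Fix a small $c'>0$, and later a much smaller $c_0$. For $0\le t\le c'n$ put
\[
\eta_t=\big((k+L+t)/n\big)^{1/2}+b_2(k),
\]
which is then as small as we please. Let $a_{0j}$ be the part of row $j$ of $A_0$ indexed by $S_j$. Then
\[
\bx_j=Z_ja_{0j}+\rho_j+d_{0j}^{1/2}e_j,\qquad \rho_j=\sum_{l<j-k}(A_0)_{jl}\,\bx_l ,
\]
where $e_j\sim N_n(0,I_n)$ is independent of $\bx_1,\ldots,\bx_{j-1}$. The entries of $\rho_j$ are independent centered normals with variance at most $\gamma(k)^2/\epsilon_0$. Let $P_j$ be the projection onto the columns of $Z_j$. By (F2), (F3) and a union bound, with probability at least $1-Ce^{-t}$ we have for all $j$
\begin{equation}\label{good}
G_j\succeq\frac{n\epsilon_0}{4}I,\qquad\|\rho_j\|_2\lesssim\sqrt n\,\gamma(k),\qquad
\Big|\frac{\|(I_n-P_j)e_j\|_2}{\sqrt n}-1\Big|\lesssim\eta_t .
\end{equation}

\emph{The diagonal factor.} Since $n\what d_j=\|(I_n-P_j)(\rho_j+d_{0j}^{1/2}e_j)\|_2^2$, \eqref{good} gives $|\what d_j-d_{0j}|\lesssim\eta_t$. In particular $n\what d_j/M\le2n/9$. So the event on which $U_j$ is conditioned in \eqref{post} has probability at least $1/2$, and conditioning at most doubles the tail probabilities in (F3). As $|n_j/n-1|\lesssim\eta_t$, we obtain $\max_j|U_j/n-1|\lesssim\eta_t$ outside a further event of probability $Ce^{-t}$. Hence $\|D-D_0\|\lesssim\eta_t$.

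\emph{The Cholesky factor.} By \eqref{post}, $A-B_k(A_0)=F_1+F_2+D^{1/2}F_3$. The $j$th rows of $F_1$, $F_2$ and $F_3$ are supported on $S_j$, where they equal
\[
G_j^{-1}Z_j^T\rho_j,\qquad d_{0j}^{1/2}G_j^{-1}Z_j^Te_j,\qquad G_j^{-1/2}z_j .
\]
On \eqref{good}, the rows of $F_1$ have Euclidean norm $\lesssim\gamma(k)$. Thus $\|F_1x\|_2^2\lesssim\gamma(k)^2\sum_j\|x_{S_j}\|_2^2\le k\gamma(k)^2\|x\|_2^2$, and $\|F_1\|\lesssim b_2(k)$.

In $F_2$ and $F_3$, replace row $j$ by zero if $G_j\succeq(n\epsilon_0/4)I$ fails. This changes nothing on \eqref{good}. Given $\bx_1,\ldots,\bx_{j-1}$, the modified row $j$ of $F_2$ is centered Gaussian with covariance $\preceq(C/n)I$. Given the data, the modified rows of $F_3$ are independent and have the same property. Lemma \ref{mart} gives $\|F_2\|+\|F_3\|\lesssim\eta_t$ outside an event of probability $2e^{-t}$.

Since $\|I_p-B_k(A_0)\|\lesssim1$, these bounds yield
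\begin{equation}\label{tail}
\Pp\big(\|\Omega-\Omega_0^{(k)}\|>C\eta_t\big)\le Ce^{-t},\qquad0\le t\le c'n .
\end{equation}

\emph{A crude moment bound.} Let $\lambda_j$ be the smallest eigenvalue of the Gram matrix of $(Z_j,\bx_j)$. Then $n\what d_j\ge\lambda_j$, $\|G_j^{-1}\|\le1/\lambda_j$ and $\|\what a_j\|_2^2\le\|\bx_j\|_2^2/\lambda_j$. Therefore
\[
\|\Omega\|\le\tr\Omega\le\sum_j\Big\{d_j^{-1}\big(1+2\|\bx_j\|_2^2/\lambda_j\big)+2\|z_j\|_2^2/\lambda_j\Big\}.
\]
The $\chi^2_{n_j}$ density is log-concave, so given the data $U_j$ is stochastically at most $n\what d_j/M+\chi^2_{n_j}$. Hence $d_j^{-1}$ is stochastically at most $1+\chi^2_{n_j}/\lambda_j$. Next, $1/\lambda_j$ is at most the trace of the inverse Gram matrix. Each diagonal entry of that inverse is distributed as a constant, at most $\epsilon_0^{-1}$, divided by $\chi^2_{n-|S_j|}$. Since $n-k\ge n/2$ and $n\ge c_0^{-2}$ is large, H\"older's inequality gives $\E\|\Omega\|^2\le C(np)^{C'}$ with an absolute constant $C'$.

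Integrate \eqref{tail}, and apply the Cauchy--Schwarz inequality on the exceptional event for $t=c'n$. This gives
\[
\E\|\Omega-\Omega_0^{(k)}\|\lesssim v(k)+b_2(k)+(np)^{C'}e^{-c'n/2}.
\]
Since $L\le c_0^2n$, the last term is $\lesssim n^{-1/2}$ when $c_0$ is small. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{exact} and \ref{BL}]
If $r_2\le c_0/2$, apply Theorem \ref{UB} with $k=k_*$. Otherwise use the point mass at $I_p$. By Proposition \ref{approx} and \eqref{band},
\begin{equation}\label{trivial}
\|I_p-\Omega_0\|\lesssim1,\qquad\|I_p-\Omega_0\|_\infty\lesssim\sqrt{k_*}+b_1(k_*).
\end{equation}
These bounds are of order $r_2$ and $r_\infty$ when $r_2\gtrsim1$. Theorem \ref{LB} gives the matching lower bounds. For Corollary \ref{BL}, repeat the preceding proof with $U_j=n$ and $z_j=0$.
\end{proof}

\subsection{Proof of Theorem \ref{AD}}\label{pfadapt}
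If $h_1>c_2n$, then $r_2\ge\sqrt{c_2}$ and \eqref{trivial} proves the upper bounds. So assume $h_1\le c_2n$. The lower bounds in (ii) are those of Theorem \ref{LB}.

Let $\cV_l$ be the space of symmetric matrices supported on $\bigcup_W W\times W$, where $W$ runs over the windows of level $l$. It contains the symmetric $h_l$-banded matrices, and its members are $2h_l$-banded. The partitions are nested, so $\cV_l\subset\cV_{l+1}$. Write $|H|_l=\max_W\|H_W\|$.

Level $l$ has at most $2p\cdot81^{h_l}\le e^{7h_l}$ atoms. Since $\kappa\ge72$, with $|N|=\sum_\xi N_\xi$ we have
\begin{equation}\label{Q}
Q(N=0)\ge\tfrac12,\qquad\E_Qe^{|N|}\lesssim1,\qquad
\E_Q\|\zeta\|_\infty\lesssim\sum_le^{(7-\kappa)h_l}\sqrt{h_l}\,s_l\lesssim n^{-1/2}.
\end{equation}
Let $f_\Omega$ be the density of $\bfX_n$, set to zero when $\Omega$ is not positive definite. The posterior of $(\theta,N)$ is proportional to $f_{\theta+\zeta}(\bfX_n)\,\mu(d\theta)\,Q(N)$. It is well defined by \eqref{Q}, because $f_\Omega\le\|\Omega\|^{np/2}$ and $\|\theta+\zeta\|\le\epsilon_0^{-1}+|N|$. Put $\Sigma=\Omega^{-1}$ and $\what\Sigma=\bfX_n^T\bfX_n/n$.

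\begin{lemma}\label{KKT}
If $c_1$ is small enough, there are events $\cE_1\subset\cdots\subset\cE_J$ with $\Pp(\cE_l^c)\lesssim e^{-h_l}$ such that on $\cE_l$, for every level $j\ge l$,
\begin{enumerate}
\item[(a)] $|\Sigma-\Sigma_0|_j\le6\kappa s_j$;
\item[(b)] $\langle\Sigma-\Sigma_0,\xi\rangle\ge\kappa s_j^2$ for each atom $\xi$ of level $j$ with $N_\xi\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a level $j$ and write $s=s_j$, $h=h_j$. By (F2) with $t=2h$, and since $p\le e^h$,
\begin{equation}\label{data}
|\what\Sigma-\Sigma_0|_j\le20\epsilon_0^{-1}s
\end{equation}
with probability at least $1-2e^{-h}$.

Increasing $N_\xi$ by one is an injective map that multiplies $Q$ by $w_j$. Since the posterior has total mass one, it follows that
\[
\E^\pi\big(w_jf_{\Omega+\xi}/f_\Omega\mid\bfX_n\big)\le1,\qquad
\E^\pi\big(I(N_\xi\ge1)\,w_j^{-1}f_{\Omega-\xi}/f_\Omega\mid\bfX_n\big)\le1 .
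\]
Apply Markov's inequality with threshold $e^{8h}$ and take a union bound. With posterior probability at least $1-2e^{-h}$, all atoms of level $j$ satisfy
\begin{equation}\label{moves}
\log\frac{f_{\Omega+\xi}}{f_\Omega}\le(\kappa+8)h,\qquad\text{and}\qquad
\log\frac{f_{\Omega-\xi}}{f_\Omega}\le-(\kappa-8)h\ \text{ if }N_\xi\ge1 .
\end{equation}
Let $\cE_l$ be the event that \eqref{data} and \eqref{moves} hold at all levels $j\ge l$. Then $\Pp(\cE_l^c)\le\sum_{j\ge l}4e^{-h_j}\lesssim e^{-h_l}$.

Now work on $\cE_l$. For a net point $u$ of level $j$, put $\sigma=u^T\Sigma u$ and $\what\sigma=u^T\what\Sigma u$. If $1+x\sigma>0$, then $\Omega+xuu^T$ is positive definite and
\[
\frac2n\log\frac{f_{\Omega+xuu^T}}{f_\Omega}=g(x):=\log(1+x\sigma)-x\what\sigma .
\]
Recall that $h=ns^2$ and $s\le\sqrt{c_1}$. For small $c_1$, \eqref{data} and the first part of \eqref{moves} give $\log(1+s\sigma)\le3s/\epsilon_0$, and hence $s\sigma\le6s/\epsilon_0\le1/2$. Using $\log(1+y)\ge y-y^2$ for $|y|\le1/2$, we get
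\[
g(\pm s)\ge\pm s(\sigma-\what\sigma)-36\epsilon_0^{-2}s^2 .
\]
The first part of \eqref{moves}, used for both signs, now gives $|\sigma-\what\sigma|\le(2\kappa+16+36\epsilon_0^{-2})s$. If $\xi=\pm suu^T$ has $N_\xi\ge1$, the second part gives $\pm(\sigma-\what\sigma)\ge(2\kappa-16-36\epsilon_0^{-2})s$. Finally, $16+36\epsilon_0^{-2}+20\epsilon_0^{-1}\le\kappa$. So \eqref{data} yields (b) and $|u^T(\Sigma-\Sigma_0)u|\le3\kappa s$, and (a) follows from (F1).
\end{proof}

\begin{lemma}\label{witness}
Let $q$ be large enough and $c_1$ small enough. Suppose that $h_l\ge k_*$ or $l=J$. Then on $\cE_l$,
\[
\|\Omega-\Omega_0\|\lesssim s_l,\qquad\|\Omega-\Omega_0\|_\infty\lesssim h_l/\sqrt n+r_\infty .
\]
\end{lemma}

\begin{proof}
In Steps 1--3 the implied constants do not depend on $q$ or $c_1$. Let $\Phi$ be the completion map of Lemma \ref{completion} at level $l$, and put $V_0=\Phi(\Sigma_0)$. Choose $\theta'$ as in \eqref{Theta} and put $\Delta=\theta-\theta'$. Then $\theta'\in\cV_l$ and $\|\Delta\|\lesssim s_l$.

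\emph{Step 1: a comparison matrix.} Consider the ball $\{V\in\cV_l:\|V-V_0\|\le\lambda_{\min}(V_0)/4\}$. Its radius is $\gtrsim1$ by Lemma \ref{completion}. For small $c_1$ and $V$ in the ball, $V+\Delta$ is positive definite and $\|V^{-1}-(V+\Delta)^{-1}\|\lesssim s_l$. By Lemmas \ref{KKT}(a) and \ref{completion}, the continuous map
\[
\Psi(V)=\Phi\big(\Sigma+V^{-1}-(V+\Delta)^{-1}\big)
\]
satisfies $\|\Psi(V)-V_0\|\lesssim s_l$. For small $c_1$ it therefore maps the ball into itself, and Brouwer's theorem gives a fixed point $V$. Put $\Omega^\dagger=V+\Delta$ and $\Sigma^\dagger=(\Omega^\dagger)^{-1}$. On each window, $V^{-1}$ agrees with $\Sigma+V^{-1}-\Sigma^\dagger$. Thus
\begin{equation}\label{dagger}
|\Sigma^\dagger-\Sigma|_l=0,\qquad\Omega^\dagger-\theta\in\cV_l,\qquad\|\Omega^\dagger-V_0\|\lesssim s_l .
\end{equation}

\emph{Step 2: its distance from the truth.} Suppose $h_l\ge k_*$. Then $\Omega_0^{(k_*)}\in\cV_l$, and Proposition \ref{approx} gives $\|\Omega_0^{(k_*)}-\Omega_0\|\le C_1r_2\le\sqrt2C_1s_l$. For small $c_1$, the inverse of $\Omega_0^{(k_*)}$ is then within $Cs_l$ of $\Sigma_0$. Since $\Phi$ maps this inverse back to $\Omega_0^{(k_*)}$, Lemma \ref{completion} gives $\|\Omega_0^{(k_*)}-V_0\|\lesssim s_l$. Hence
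\begin{equation}\label{close}
\|\Omega^\dagger-\Omega_0\|\lesssim s_l,\qquad\|\Sigma^\dagger-\Sigma_0\|\le C_2s_l ,
\end{equation}
where $C_2$ depends only on $\epsilon_0$. Fix $q$ with $\kappa\sqrt q>C_2$.

\emph{Step 3: $\Omega=\Omega^\dagger$.} By \eqref{dagger}, $\Sigma-\Sigma^\dagger$ is orthogonal to $\cV_l$. This space contains $\theta-\Omega^\dagger$ and all atoms of level at most $l$. Therefore
\begin{equation}\label{mono}
\sum_{\xi\text{ of level}>l}N_\xi\langle\Sigma-\Sigma^\dagger,\xi\rangle
=\langle\Sigma-\Sigma^\dagger,\Omega-\Omega^\dagger\rangle
=-\big\|\Sigma^{1/2}(\Omega-\Omega^\dagger)(\Sigma^\dagger)^{1/2}\big\|_F^2 .
\end{equation}
If $l=J$, the sum is empty. If $l<J$, then $h_l\ge k_*$. By Lemma \ref{KKT}(b) and \eqref{close}, an atom of level $j>l$ with $N_\xi\ge1$ then satisfies
\[
\langle\Sigma-\Sigma^\dagger,\xi\rangle\ge s_j(\kappa s_j-C_2s_l)>0 .
\]
In both cases the left side of \eqref{mono} is nonnegative, so $\Omega=\Omega^\dagger$.

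\emph{Step 4: conclusion.} The constants $q$ and $c_1$ are now fixed. If $h_l\ge k_*$, the spectral bound is \eqref{close}. If $l=J$, it follows from $\|\Omega^\dagger\|\lesssim1$ and $s_J\ge(c_1/q)^{1/2}$. In both cases $r_2\lesssim s_l$. Write
\[
\Omega-\Omega_0=\Delta+\big(\Omega_0^{(k_*)}-\Omega_0\big)+\big(V-\Omega_0^{(k_*)}\big).
\]
The last term is $(2h_l\vee k_*)$-banded and has spectral norm $\lesssim s_l$. By \eqref{Theta}, Proposition \ref{approx} and \eqref{band},
\[
\|\Omega-\Omega_0\|_\infty\lesssim h_1/\sqrt n+b_1(k_*)+\sqrt{h_l\vee k_*}\;s_l .
\]
If $k_*\le h_l$, the last term equals $h_l/\sqrt n$. Otherwise $s_l\le r_2$, and it is at most $r_\infty$.
\end{proof}

\begin{lemma}\label{crude}
If $\Omega_0$ has eigenvalues in $[\epsilon_0,\epsilon_0^{-1}]$, then $\E\|\Omega-\Omega_0\|^2\lesssim(np)^2$.
\end{lemma}

\begin{proof}
For all $\theta\in\Theta$ we have $f_\theta/f_{\Omega_0}\ge e^{-Y}$, where $Y=Cn(p+\tr\what\Sigma)$. Keeping only the term $N=0$ in the normalizing constant of the posterior, and using \eqref{Q}, we get
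\[
\E e^{|N|-Y}\le2\,\E_{\Omega_0}\iint e^{|N|}\frac{f_{\theta+\zeta}}{f_{\Omega_0}}\,d\mu\,dQ\le2\,\E_Qe^{|N|}\lesssim1 .
\]
Hence $\E|N|^2\lesssim1+\E Y^2\lesssim(np)^2$. Finally, $\|\Omega-\Omega_0\|\le\epsilon_0^{-1}+|N|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AD}(i)]
Let $l_0$ be the first level with $h_{l_0}\ge k_*$, or $l_0=J$ if there is none. Either $l_0=1$ or $h_{l_0}\le qk_*$. Since $s_1\le v(1)$ and $s_{l_0}\le1$, this gives $s_{l_0}\lesssim r_2$ and $h_{l_0}/\sqrt n\lesssim L/\sqrt n+r_\infty$. By Lemma \ref{witness}, the required bounds hold on $\cE_{l_0}$.

Fix $c_2=c_1/(6q)$. Since $h_J\ge c_1n/q$ and $L\le c_2n$, Lemma \ref{crude} and the Cauchy--Schwarz inequality give
\[
\E\big[\|\Omega-\Omega_0\|_\infty I(\cE_J^c)\big]\lesssim np^{3/2}e^{-h_J/2}\lesssim n^{-1/2}.
\]
For $l>l_0$, apply Lemma \ref{witness} on $\cE_l\setminus\cE_{l-1}$, an event of probability $\lesssim e^{-h_{l-1}}$. Since $\sum_lh_le^{-h_{l-1}}\lesssim1$, we obtain
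\begin{equation}\label{bad}
\E\big[\|\Omega-\Omega_0\|_\infty I(\cE_{l_0}^c)\big]\lesssim\sum_{l=l_0+1}^J\Big(\frac{h_l}{\sqrt n}+r_\infty\Big)e^{-h_{l-1}}+n^{-1/2}\lesssim r_\infty .
\end{equation}
In the same way, $\E[\|\Omega-\Omega_0\|I(\cE_{l_0}^c)]\lesssim\sum_{l>l_0}s_le^{-h_{l-1}}+n^{-1/2}\lesssim n^{-1/2}\le r_2$.
\end{proof}

For part (ii) we use the inequality of Fan (1972). Let $K$ be a nonempty compact convex subset of a Hausdorff topological vector space. Suppose $F:K\times K\to\R$ is lower semicontinuous in its first argument and concave in its second, and $F(x,x)\le0$ for all $x$. Then some $x\in K$ satisfies $F(x,y)\le0$ for all $y\in K$.

For symmetric $H$, define
\[
\psi(H)=\min_{1\le k\le p}\big\{\sqrt k\,s_1+\|H-B_k(H)\|_\infty\big\}.
\]
This function is $1$-Lipschitz for $\|\cdot\|_\infty$, and $\psi\ge s_1\ge n^{-1/2}$.

\begin{lemma}\label{fan}
There is a probability measure $\mu$ on $\Theta$ such that
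\[
\E_{\theta}\E^{\pi_\mu}\big(\psi(\Omega)\mid\bfX_n\big)\lesssim\psi(\theta)\qquad\text{for all }\theta\in\Theta .
\]
\end{lemma}

\begin{proof}
Let $K$ be the set of probability measures on $\Theta$ with the weak topology. Put
\[
F(\mu,\mu')=\int\Big\{\E_\theta\E^{\pi_\mu}\big(\psi(\Omega)\mid\bfX_n\big)-C_3\psi(\theta)\Big\}\,\mu'(d\theta),
\]
with $C_3$ chosen below. This is finite by Lemma \ref{crude}, and it is affine in $\mu'$. We have
\[
\E^{\pi_\mu}\big(\psi(\Omega)\mid\bfX_n=x\big)=\frac{\iint\psi(\theta+\zeta)f_{\theta+\zeta}(x)\,d\mu\,dQ}{\iint f_{\theta+\zeta}(x)\,d\mu\,dQ}.
\]
For fixed $x$, both integrands are continuous in $\theta$ and bounded by a polynomial in $|N|$. By \eqref{Q}, the numerator and the positive denominator are continuous in $\mu$. Fatou's lemma then shows that $F$ is lower semicontinuous in $\mu$.

The denominator is at least $\frac12\int f_\theta(x)\,\mu(d\theta)$. Multiply the ratio by $\int f_\theta(x)\,\mu(d\theta)$ and integrate over $x$. By the Lipschitz property and \eqref{Q},
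\[
\int\E_\theta\E^{\pi_\mu}\big(\psi(\Omega)\mid\bfX_n\big)\,\mu(d\theta)\le2\iint\psi(\theta+\zeta)\,d\mu\,dQ\le2\int\psi\,d\mu+Cn^{-1/2}\le C_3\int\psi\,d\mu
\]
for a suitable $C_3$ depending only on $\epsilon_0$. Thus $F(\mu,\mu)\le0$. Apply Fan's inequality and let $\mu'$ range over point masses.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AD}(ii)]
Take $\mu$ from Lemma \ref{fan}; it does not depend on $\gamma$. By part (i), only the $\ell_\infty$ bound in the case $r_\infty\le h_1/\sqrt n$ remains. In this case $\sqrt{k_*}\,v(k_*)\le\sqrt{h_1}\,s_1$, which forces $k_*\le h_1$. Hence $l_0=1$ and $r_2\le\sqrt2s_1$. Proposition \ref{approx}, with $\theta'=\Omega_0^{(k_*)}$, shows that every $\Omega_0\in\cU(\epsilon_0,\gamma)$ lies in $\Theta$. It also gives
\[
\psi(\Omega_0)\le\sqrt{k_*}\,s_1+C_1b_1(k_*)\lesssim r_\infty .
\]

Let $k$ be the larger of two bandwidths attaining $\psi(\Omega)$ and $\psi(\Omega_0)$. On $\cE_1$ we have $\|\Omega-\Omega_0\|\lesssim s_1$, so \eqref{band} gives
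\[
\|\Omega-\Omega_0\|_\infty\lesssim\sqrt k\,s_1+\|\Omega-B_k(\Omega)\|_\infty+\|\Omega_0-B_k(\Omega_0)\|_\infty\le\psi(\Omega)+\psi(\Omega_0).
\]
By Lemma \ref{fan}, the right side has expectation $\lesssim\psi(\Omega_0)\lesssim r_\infty$. The contribution of $\cE_1^c$ is $\lesssim r_\infty$ by \eqref{bad}.
\end{proof}

\appendix
\section{Appendix: auxiliary results}

\begin{lemma}\label{maximal}
If $\Omega_0\in\cU(\epsilon_0,\gamma)$, then $\|A_0-B_k(A_0)\|\le Cb_2(k)$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
Extend $x\in\R^p$ by zero to $\mathbb Z$, and fix a dyadic grid on $\mathbb Z$. Let $m_l(i)$ be the maximum of $|x|$ over the dyadic interval of length $2^l$ that contains $i$. We claim that for every finitely supported sequence $(\beta_l)_{l\ge0}$,
\begin{equation}\label{haar}
\Big\|\sum_l\beta_l2^{-l/2}m_l\Big\|_2\le7\|\beta\|_2\|x\|_2 .
\end{equation}

Put $t_l=2^{-l}\|m_l\|_2^2$, so that $t_l\le t_0=\|x\|_2^2$. Consider a dyadic interval of length $2^{l+1}$, and let $a\ge b$ be the maxima of $|x|$ over its two halves. On these halves, define $\phi_l$ to be $a/2$ and $-a/2$, and define $\chi_l$ to be $0$ and $b$, respectively. Then
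\[
m_l=\tfrac12m_{l+1}+\phi_l+\chi_l,\qquad\|\phi_l\|_2^2\le2^l\|x\|_2^2,\qquad\|\chi_l\|_2^2=2^l(t_l-t_{l+1}).
\]
Iterating gives $m_l=\sum_{j\ge0}2^{-j}(\phi_{l+j}+\chi_{l+j})$. The left side of \eqref{haar} is therefore at most
\[
\sum_{j\ge0}2^{-j/2}\Big\|\sum_l\beta_l2^{-(l+j)/2}(\phi_{l+j}+\chi_{l+j})\Big\|_2 .
\]
The $\phi_l$ are mutually orthogonal, being combinations of Haar functions at different scales. So they contribute at most $\|\beta\|_2\|x\|_2$ to each norm. The $\chi_l$ contribute at most $\sum_l|\beta_l|(t_{l+j}-t_{l+j+1})^{1/2}\le\|\beta\|_2\|x\|_2$. Summing over $j$ proves \eqref{haar}.

Now let $R=A_0-B_k(A_0)$ and $\gamma_l=\gamma(2^l\vee k)$, which vanishes when $2^l\ge p$. In each row of $R$, the entries at lags in $(2^l,2^{l+1}]$ have total absolute value at most $\gamma_l$. Translate the grid by $\omega$, uniform on $\{0,\ldots,2^K-1\}$ with $2^K\ge4p$. If $2^l<p$, then with probability $1/2$ the interval $[i-2^{l+1},i]$ lies in a grid interval of length $2^{l+2}$. Hence
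\[
|(Rx)_i|\le2\,\E_\omega\sum_{l\ge0}\gamma_l\,m^\omega_{l+2}(i).
\]
The lemma follows from Minkowski's inequality, \eqref{haar} and $\sum_l2^l\gamma_l^2\le2b_2(k)^2$.
\end{proof}

\begin{lemma}\label{mart}
Let $F$ be a random $p\times p$ matrix whose rows are adapted to a filtration $(\mathcal F_j)$, with row $j$ supported on $S_j$. Suppose that, given $\mathcal F_{j-1}$, row $j$ is centered Gaussian with covariance $\preceq\sigma^2I$. Then, with an absolute constant $C$,
\[
\Pr\big(\|F\|>C\sigma\sqrt{k+\log p+t}\big)\le e^{-t}\qquad\text{for all }t\ge0 .
\]
\end{lemma}

\begin{proof}
Split $F$ into submatrices $F^{(b)}$ of at most $k$ consecutive rows, all but the last having exactly $k$. Each involves at most $2k$ columns, and each column is involved in at most two of them. Thus $\|F\|\le\sqrt2\max_b\|F^{(b)}\|$. For unit vectors $u$ and $u'$, conditioning on one row at a time gives $\E\exp(\lambda u^TF^{(b)}u')\le\exp(\lambda^2\sigma^2/2)$. The claim follows from Chernoff's bound, (F1), and a union bound over at most $p\cdot9^{3k}$ triples $(b,u,u')$.
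\end{proof}

The last lemma uses the clique formula for decomposable Gaussian models (Lauritzen, 1996). Fix a level $l$ with blocks $\mathcal I_1,\ldots,\mathcal I_m$. For symmetric $H$ whose window submatrices are positive definite, put
\[
\Phi(H)=\sum_W\big[(H_W)^{-1}\big]-\sum_{b=2}^{m-1}\big[(H_{\mathcal I_b})^{-1}\big],
\]
where $[\,\cdot\,]$ pads a submatrix with zeros.

\begin{lemma}\label{completion}
The matrix $\Phi(H)$ is a positive definite element of $\cV_l$, and $|\Phi(H)^{-1}-H|_l=0$. Every positive definite $V\in\cV_l$ satisfies $\Phi(V^{-1})=V$. If $\Sigma_0$ has eigenvalues in $[\epsilon_0,\epsilon_0^{-1}]$, then $\|\Phi(\Sigma_0)\|\le2\epsilon_0^{-1}$, $\|\Phi(\Sigma_0)^{-1}\|\le2\epsilon_0^{-3}$, and
\[
\|\Phi(H)-\Phi(\Sigma_0)\|\le6\epsilon_0^{-2}|H-\Sigma_0|_l\qquad\text{whenever }|H-\Sigma_0|_l\le\epsilon_0/2 .
\]
\end{lemma}

\begin{proof}
Consider the Gaussian Markov chain, indexed by the blocks, whose law on each window $W$ is $N(0,H_W)$. Its density is the product of the window densities divided by the densities of the interior blocks. So its precision matrix is $\Phi(H)$. Conversely, if $V\in\cV_l$ is positive definite, then $N(0,V^{-1})$ is such a chain. This proves the first two statements.

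The matrix $\Phi(H)$ is a signed sum of three block diagonal matrices, formed from the odd windows, the even windows and the interior blocks. This gives $0\prec\Phi(\Sigma_0)\preceq2\epsilon_0^{-1}I_p$. It also gives the Lipschitz bound, since each block of the difference has norm at most $2\epsilon_0^{-2}|H-\Sigma_0|_l$.

Finally, take $H=\Sigma_0$ and standardize each block of the chain to have identity covariance. The standardized window covariances have smallest eigenvalue at least $\epsilon_0^2$. So the cross-covariance of adjacent blocks has norm at most $1-\epsilon_0^2$. By the Markov property, blocks at distance $j$ have cross-covariance of norm at most $(1-\epsilon_0^2)^j$. Hence $\|\Phi(\Sigma_0)^{-1}\|\le\epsilon_0^{-1}\{1+2\sum_{j\ge1}(1-\epsilon_0^2)^j\}\le2\epsilon_0^{-3}$.
\end{proof}

\end{document}
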